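\documentclass{elsarticle}
\usepackage{latexsym,amsfonts,amssymb,amsmath,theorem}

\def\scA{\mathcal{A}}
\def\scB{\mathcal{B}}
\def\scC{\mathcal{C}}
\def\scF{\mathcal{F}}
\def\scK{\mathcal{K}}
\def\scP{\mathcal{P}}
\def\Ass{\mathcal{A}ss}
\def\Com{\mathcal{C}om}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\theoremstyle{change}
\theorembodyfont{\rm}
\newtheorem{prop}{Proposition:}[section]
\newtheorem{theo}[prop]{Theorem:}
\newtheorem{addtheo}[prop]{Additivity Theorem:}
\newtheorem{lem}[prop]{Lemma:}
\newtheorem{defi}[prop]{Definition:}
\newtheorem{conv}[prop]{Convention:}
\newtheorem{exam}[prop]{Example:}
\newtheorem{rema}[prop]{Remark:}
\newtheorem{leer}[prop]{}
\newenvironment{proof}{\par\noindent\textbf{Proof}\ }{\hfill\ensuremath{\Box}\par\medskip}

\begin{document}
\title{\textbf{A Short Proof of the Additivity Theorem for Cofibrant $\mathbf{E_n}$ Operads}}
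\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Boardman--Vogt tensor product of operads describes algebraic structures which interchange
with one another. Fiedorowicz and Vogt proved that it takes cofibrant operads of types $E_k$ and
$E_l$ to an operad of type $E_{k+l}$. We give a short proof, valid for any finite number of factors.
Free operads and the little cubes operads share a unique factorization property. This property
solves the word problem for their tensor products, and it allows us to compare a tensor product of
free resolutions with the little cubes by one induction on the arity. No earlier additivity theorem is used.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

A space may carry actions of two operads such that the operations of either action are homomorphisms
for the other. Boardman and Vogt \cite{BV} encoded such a pair of interchanging actions by a single
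operad, the tensor product. The motivating example is a $(k+l)$-fold loop space, on which the
$E_k$ structure of the first $k$ loop coordinates interchanges with the $E_l$ structure of the
remaining ones.

The tensor product does not respect weak equivalences. For instance, the operad $\Ass$ of monoids
is $E_1$, but the Eckmann--Hilton argument shows that $\Ass\otimes\Ass$ is the operad $\Com$ of
commutative monoids, which is not $E_2$. Fiedorowicz and Vogt \cite{FV} showed that cofibrant operads
behave as the loop space example suggests. Their theorem is the case $r=2$ of the result proved here.

\medskip
\textbf{Additivity Theorem:} Let $\scB_i$ be a cofibrant $E_{k_i}$ operad for $1\le i\le r$. Then
$\scB_1\otimes\dots\otimes\scB_r$ is an $E_{k_1+\dots+k_r}$ operad.
\medskip

As in \cite{FV}, the weak equivalences may be either the equivariant homotopy equivalences or the
weak homotopy equivalences. The case $r>2$ is not a formal consequence of the case $r=2$, since that
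case does not assert that the product is cofibrant. For $r>2$ it is shown in \cite{FV} that the
product receives a map from an $E_{k_1+\dots+k_r}$ operad.

For the little cubes operads themselves, additivity is due to Dunn \cite{Dunn} and Brinkmeier
\cite{Brink}. Barata and Moerdijk \cite{BaM} found a short proof, and Szczesny \cite{Sz} extended
their method to operads of little disks. Derived versions were proved by Lurie
\cite[Theorem 5.1.2.2]{HA} and by Boavida de Brito and Weiss \cite{BW}. These results do not
determine the strict tensor product of cofibrant operads. The only proof we know for that case is
the one in \cite{FV}. It covers a tensor product of $W$-constructions on the operads of iterated
monoidal categories by contractible cells, and computes the intersections of the cells through a
case analysis of trees with two kinds of nodes.

Our strategy needs neither these operads nor the cells. We consider the ways of factoring a tuple
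of unary operations as one operation followed by further unary ones. Both for free operads and for
little cubes there is a finest way. This fact is used twice. First, it shows that an element of the
tensor product is determined by its unary components. Second, it shows that the category of all
decompositions of such an element is contractible. The space of $n$-ary operations is therefore
assembled, in a homotopy invariant manner, from the factors and from operations of arity less than $n$.
The little cubes of dimension $k_1+\dots+k_r$ are assembled in the same manner, and the theorem follows
by induction.

Several ingredients have predecessors. The passage to convenient resolutions and the use of unary
components, by means of Igusa's functor $R$ \cite{Igusa}, come from \cite{FV}. Our finest
factorizations generalize the maximal left factors used there. The induction in Proposition
\ref{word} follows the pattern of \cite{BaM}, and the shrinking of cubes in Lemma \ref{cubesystem}
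goes back to \cite{Dunn}. Bremner and Dotsenko \cite{BD} solved the word problem for absolutely free
operads without constants. The category of grids in Section \ref{sec7}, whose nerve is a variant of
the two-sided bar construction \cite{May}, is a homotopical relative of their inclusion--exclusion
over first cuts.

Sections \ref{sec2} and \ref{sec3} contain the definitions. In Section \ref{sec4} we reduce the
theorem to a statement about simplicial operads, which is proved in Sections \ref{sec5}--\ref{sec7}.
Like \cite{FV}, we work with reduced operads. The Appendix, which the main proof does not use,
removes this convention.

\section{$E_n$ structures and cofibrant operads}\label{sec2}

We consider operads in sets, simplicial sets and $k$-spaces, and index their operations by finite
sets. Thus $\alpha\in\scA(J)$ and $\beta_j\in\scA(S_j)$ have a composite
$\alpha\circ(\beta_j)_{j\in J}\in\scA(\coprod_jS_j)$. Formulas for simplicial operads are read degreewise.

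\begin{conv}
Outside the Appendix every operad $\scA$ is \textit{reduced}: $\scA(\emptyset)$ is a single point $0$.
\end{conv}

For $k\ge1$ let $\scC_k$ be the little $k$-cubes operad. Let $\scC'_k\subset\scC_k$ be the suboperad
of configurations whose closed cubes are pairwise disjoint. Shrinking all cubes about their centers
to half their size shows that the inclusion is an equivariant homotopy equivalence in each arity.

\begin{defi}\label{env}
In the \textit{Str{\o}m environment}, a map of topological operads is a \textit{weak equivalence}
(a \textit{fibration}) if in each arity $n$ it is a $\Sigma_n$-equivariant homotopy equivalence
(an equivariant Hurewicz fibration). In the \textit{Quillen environment} one uses weak homotopy
equivalences and Serre fibrations instead. In either environment:
\begin{enumerate}
\item[(1)] $\scB$ is \textit{cofibrant} if maps out of $\scB$ lift along all fibrations which are
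weak equivalences.
\item[(2)] $\scB$ is $E_k$ if a finite chain of weak equivalences, between operads with free
symmetric group actions, joins it to $\scC_k$.
\end{enumerate}
\end{defi}

Fix one of the two environments. Homotopies of operad maps are homotopies through operad maps, that is,
maps to the path operad $\scC^I$ of the target $\scC$. The next two lemmas are standard (cf.\ \cite{V}).

\begin{lem}\label{lift}
Let $\scB$ be cofibrant and $p:\scP\to\scC$ a weak equivalence. For every $f:\scB\to\scC$ there is a
map $g:\scB\to\scP$ with $pg\simeq f$. In particular, a cofibrant $E_k$ operad admits a weak
equivalence to $\scC'_k$.
\end{lem}
\begin{proof}
The end point map $\scP\times_{\scC}\scC^I\to\scC$ is a fibration and a weak equivalence. A lift of $f$
along it consists of $g$ and the homotopy. For the last assertion, move along a chain from $\scB$ to
$\scC'_k$, composing or lifting at each step.
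\end{proof}

\begin{lem}\label{whitehead}
Let $\scB$ be an $E_k$ operad and $\scA\to\Sing\scB$ a weak equivalence of simplicial operads.
Then the adjoint map $|\scA|\to\scB$ is a weak equivalence.
\end{lem}
\begin{proof}
It is a weak homotopy equivalence in each arity, which settles the Quillen case. In the Str{\o}m case
$\scB(n)$ is equivariantly homotopy equivalent to the configuration space of $n$ points in
$\mathbb{R}^k$, hence to a free $\Sigma_n$-CW complex. The $\Sigma_n$-CW complex $|\scA(n)|$ is
free because it maps to $\scB(n)$. So the equivariant Whitehead theorem applies.
\end{proof}

\begin{leer}\label{facts}
Weak equivalences of simplicial sets are preserved by disjoint unions and finite products.
We also use three standard facts.
\begin{enumerate}
\item[(F1)] The nerve of a category with a terminal or an initial object is contractible.
\item[(F2)] A map of bisimplicial sets which is a weak equivalence for each fixed value of one of the
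two degrees induces a weak equivalence of diagonals \cite[Section IV.1]{GJ}.
\item[(F3)] If a space $V$ is the union of open subsets $V_j$, then
$\bigcup_j\Sing V_j\subset\Sing V$ is a weak equivalence \cite[Tag 012H]{Ker}.
\end{enumerate}
\end{leer}

\section{Interchange}\label{sec3}

\begin{defi}
Operations $\alpha\in\scP(J)$ and $\gamma\in\scP(K)$ \textit{interchange} if
$\alpha\circ(\gamma)_{t\in J}=\gamma\circ(\alpha)_{u\in K}$ in $\scP(J\times K)$. For any array of
operations $p_{t,u}$ we then have
\begin{equation}\label{inter}
\alpha\circ\bigl(\gamma\circ(p_{t,u})_{u\in K}\bigr)_{t\in J}
=\gamma\circ\bigl(\alpha\circ(p_{t,u})_{t\in J}\bigr)_{u\in K}.
\end{equation}
Operad maps $\scA_i\to\scP$, $1\le i\le r$, \textit{interchange} if for $i\ne j$ every operation coming
from $\scA_i$ interchanges with every operation coming from $\scA_j$. The \textit{tensor product}
$\bigotimes_i\scA_i$ is the universal operad receiving interchanging maps from the $\scA_i$.
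\end{defi}

The tensor product is a quotient of the coproduct, so it is generated by the images of the $\scA_i$.
We denote an operation of $\scA_i$ and its image by the same letter. The case $J=K=\emptyset$
identifies the constants of the factors, so the tensor product is the same whether it is formed
among reduced operads or among all operads. For simplicial operads it is formed degreewise.

\begin{exam}\label{cubes}
Let $k=k_1+\dots+k_r$. A little $k$-cube is a product of little $k_i$-cubes, so
$\scC'_k(1)=\prod_i\scC'_{k_i}(1)$. Taking the product of a little $k_i$-cube with identity cubes in
the other factors defines interchanging maps $\scC'_{k_i}\to\scC'_k$.
\end{exam}

\begin{exam}\label{axial}
A monoid $M$ determines an operad $RM$ with $RM(S)=M^S$. The composite $a\circ(b_j)_{j\in J}$ has the
entry $a_j(b_j)_s$ at $s\in S_j$. For any operad $\scA$ the \textit{axial map}
$\xi:\scA\to R(\scA(1))$ is the operad map for which $\xi(\alpha)_s$ is obtained by substituting $0$ into
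all inputs of $\alpha$ except $s$. For $\scC'_k$ it is the inclusion $\scC'_k(S)\subset\scC'_k(1)^S$.

Given $\scA_1,\dots,\scA_r$, put $M_i=\scA_i(1)$ and $M=\prod_iM_i$. The tuples $(1,\dots,1)$ interchange
with all operations of $RM_i$. Hence there is an operad map $\xi^i:\bigotimes_j\scA_j\to RM_i$
which is the axial map on $\scA_i$ and sends the operations of the other factors to the tuples
$(1,\dots,1)$. Together these form a map
$$\xi=(\xi^1,\dots,\xi^r):\textstyle\bigotimes_j\scA_j\longrightarrow RM.$$
\end{exam}

\section{Main results}\label{sec4}

Let $r\ge2$, let $k_1,\dots,k_r\ge1$, and put $k=k_1+\dots+k_r$.

\begin{addtheo}\label{main}
In either environment, let $\scB_i$ be a cofibrant $E_{k_i}$ operad for $1\le i\le r$. Then there is a
weak equivalence $\bigotimes_i\scB_i\to\scC_k$. In particular, $\bigotimes_i\scB_i$ is an $E_k$ operad.
\end{addtheo}

The functor $U$ which sends an operad in sets to the sequence of sets $(\scA(n))_{n\ge1}$ has a left
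adjoint $F$. We call the operads $FX$ \textit{free}. The essential statement is the following.

\begin{theo}\label{simp}
Let $\scF_i\to\Sing\scC'_{k_i}$ be weak equivalences of simplicial operads, where each $\scF_i$ is free
in every simplicial degree. Then the map $\bigotimes_i\scF_i\to\Sing\scC'_k$ induced by Example
\ref{cubes} is a weak equivalence.
\end{theo}

\begin{lem}\label{res}
Every simplicial operad $\scA$ receives a natural weak equivalence from a degreewise free one.
\end{lem}
\begin{proof}
Take the diagonal of the cotriple resolution $(n,q)\mapsto(FU)^{n+1}\scA_q$. For fixed $q$, the
augmentation to $\scA_q$ has an extra degeneracy after applying $U$. Now use (F2).
\end{proof}

\begin{proof}\textbf{of Theorem \ref{main} from Theorem \ref{simp}.}
Choose weak equivalences $g_i:\scB_i\to\scC'_{k_i}$ by Lemma \ref{lift}, and degreewise free resolutions
$\scF_i\to\Sing\scB_i$ by Lemma \ref{res}. Their adjoints $\varepsilon_i:|\scF_i|\to\scB_i$ are weak
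equivalences by Lemma \ref{whitehead}. So Lemma \ref{lift} gives maps $s_i:\scB_i\to|\scF_i|$ with
$\varepsilon_is_i\simeq id$.

Put $\scB=\bigotimes_i\scB_i$ and $\scF=\bigotimes_i\scF_i$. Realization and $\Sing$ preserve finite
products, and hence interchange. The universal property therefore yields maps
$$\scB\xrightarrow{\ s\ }|\scF|\xrightarrow{\ \varepsilon\ }\scB\xrightarrow{\ g\ }\scC'_k ,$$
where $\varepsilon$ is adjoint to $\scF\to\Sing\scB$. The homotopies $\varepsilon_is_i\simeq id$
define maps $\scB_i\to\scB^I$. These interchange because they do so at each time, and so
$\varepsilon s\simeq id$. The composite $g\varepsilon$ is a weak equivalence by Theorem \ref{simp}
and Lemma \ref{whitehead}. Thus in each arity $\varepsilon$ has both a right and a left inverse in the
relevant homotopy category. Hence $\varepsilon$ is a weak equivalence, and so is $g$. The symmetric
groups act freely on $\scB$ because it maps to $\scC_k$.
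\end{proof}

It remains to prove Theorem \ref{simp}.

\section{Operads with unique factorization}\label{sec5}

In this section $\scA$ is an operad in sets and $M=\scA(1)$. From now on $S$ denotes a nonempty finite
set. A partition $\pi$ of $S$ is regarded as the set of its blocks, which are nonempty. It is
\textit{trivial} if it has one block.

For $\alpha\in\scA(\pi)$ and $b\in M^S$ define $\alpha\cdot b\in M^S$ by
$$(\alpha\cdot b)_s=\xi(\alpha)_T\,b_s\qquad\text{for }s\in T\in\pi .$$
This is the composite $\xi(\alpha)\circ(b|_T)_{T\in\pi}$ in $RM$. A nonempty subset $U\subset S$
inherits a partition $\pi|_U$. Substituting $0$ for the blocks which miss $U$ gives an operation
$\alpha|_U\in\scA(\pi|_U)$, and
\begin{equation}\label{restr}
(\alpha\cdot b)|_U=\alpha|_U\cdot b|_U .
\end{equation}

\begin{defi}
A \textit{factorization} of $a\in M^S$ is a triple $(\pi,\alpha,b)$ with $a=\alpha\cdot b$. The
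factorizations of $a$ form a category $\Fac(a)$. A morphism $(\pi,\alpha,b)\to(\pi',\alpha',b')$
exists only if $\pi'$ refines $\pi$, and is a family of operations $\beta_T\in\scA(\pi'|_T)$, $T\in\pi$, with
$$\alpha'=\alpha\circ(\beta_T)_{T\in\pi},\qquad b|_T=\beta_T\cdot b'|_T .$$
Morphisms are composed by operad composition.
\end{defi}

\begin{defi}
$\scA$ has \textit{unique factorization} if one can declare certain nonempty finite tuples of elements
of $M$ to be \textit{prime}, in such a way that every $a\in M^S$ has exactly one factorization
$(\pi,\alpha,b)$ with $b|_T$ prime for all $T\in\pi$. We call it the \textit{prime factorization} of $a$.
A simplicial operad has unique factorization if it does in each degree. The simplicial operators need
not preserve primes.
\end{defi}

\begin{lem}\label{terminal}
If $\scA$ has unique factorization, the prime factorization of $a$ is a terminal object of $\Fac(a)$.
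\end{lem}
\begin{proof}
A morphism from $(\pi,\alpha,b)$ to a prime factorization of $a$ is the same as a choice of a prime
factorization of each $b|_T$. There is exactly one such choice.
\end{proof}

\begin{lem}\label{freeUF}
Free operads have unique factorization.
\end{lem}
\begin{proof}
The operations of $FX$ are the terms built from the generators $x\in X_n$, the constant $0$ and the
inputs, each input occurring once, which have no subterm $x(0,\dots,0)$. So an operation other than $0$
and $id$ is uniquely of the form $x\circ(\alpha_1,\dots,\alpha_n)$, where some but not all of the
$\alpha_j$ may be $0$. In particular, $M$ is the free monoid on the letters $x_j=\xi(x)_j$, where
$x\in X_n$ and $1\le j\le n$.

Call $a\in M^S$ prime unless there is a single generator $x$ such that every word $a_s$ begins with one of
the letters $x_1,\dots,x_n$. If $a$ is prime, its only factorization is $id\cdot a$.

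Otherwise $x$ is determined by $a$. Let $S_j$ be the set of those $s$ for which $a_s$ begins with $x_j$,
and write $a_s=x_ja'_s$ for $s\in S_j$. In a prime factorization $(\pi,\alpha,b)$ of $a$ we have
$\alpha\ne id$, hence $\alpha=x\circ(\alpha_1,\dots,\alpha_n)$. Comparing first letters, we see that
such a factorization is the same as a prime factorization of $a'|_{S_j}$ for each nonempty $S_j$.
By induction on the total length of the words, there is exactly one.
\end{proof}

\begin{lem}\label{cubeUF}
$\Sing\scC'_k$ has unique factorization.
\end{lem}
\begin{proof}
In degree $q$, an element of $M$ is a little cube depending continuously on a point of $\Delta^q$.
Containment and disjointness will be meant at every point of $\Delta^q$. For $a\in M^S$ and
$\emptyset\ne T\subset S$ let $h_a(T)\in M$ be the smallest little cube containing all $a_s$, $s\in T$.
It is continuous, because its end points in each coordinate are minima and maxima of continuous functions.

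Say that $\pi$ \textit{separates} $a$ if the cubes $h_a(T)$, $T\in\pi$, are pairwise disjoint. In that
case there is exactly one factorization $(\pi,\alpha,b)$ of $a$ with $\alpha=(h_a(T))_{T\in\pi}$, given by
$b_s=h_a(T)^{-1}a_s$. The trivial partition separates $a$, and so does the common refinement of two
separating partitions. Hence there is a finest separating partition. Call $a$ prime if this partition is
trivial and $h_a(S)=1$.

Let $(\pi,\alpha,b)$ be any factorization of $a$. For $\emptyset\ne U\subset T\in\pi$ we have
$h_a(U)=\xi(\alpha)_T\,h_b(U)$. It follows that $\pi$ separates $a$, and that a refinement $\pi'$ of $\pi$
separates $a$ iff $\pi'|_T$ separates $b|_T$ for all $T\in\pi$. It also follows that $h_b(T)=1$ iff
$\xi(\alpha)_T=h_a(T)$. So all $b|_T$ are prime iff $\pi$ is the finest separating partition and
$\alpha=(h_a(T))_{T\in\pi}$.
\end{proof}

\section{The word problem for a tensor product}\label{sec6}

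Let $\scA_1,\dots,\scA_r$ be operads in sets with unique factorization, and let $\scP=\bigotimes_i\scA_i$.
We use the notation $M=\prod_iM_i$ and $\xi=(\xi^1,\dots,\xi^r)$ of Example \ref{axial}.

An element $p\in\scP(S)$ is represented by a tree whose vertices are labeled by operations of the
factors. A branch without inputs represents $0$ and can be absorbed into the vertex below it. So
either $p=id$, or
\begin{equation}\label{root}
p=\gamma\circ(p_U)_{U\in\rho}
\end{equation}
for a partition $\rho$ of $S$, an operation $\gamma\in\scA_j(\rho)$, and elements $p_U\in\scP(U)$
represented by trees with fewer vertices.

\begin{lem}\label{lifting}
Let $p\in\scP(S)$ and let $(\pi,\alpha,b)$ be a factorization of $\xi^i(p)$ with respect to $\scA_i$. Then
$p=\alpha\circ(q_T)_{T\in\pi}$ for elements $q_T\in\scP(T)$ with $\xi^i(q_T)=b|_T$ and
$\xi^j(q_T)=\xi^j(p)|_T$ for $j\ne i$.
\end{lem}
\begin{proof}
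The last condition follows by applying $\xi^j$ to $p=\alpha\circ(q_T)_T$. For the rest we use induction
on the number of vertices. If $p=id$, then $\alpha b=1$ in $M_i$ and we take $q_S=b$. Otherwise write $p$
as in (\ref{root}).

\textit{Case 1: $j\ne i$.} By (\ref{restr}) we have $\xi^i(p_U)=\xi^i(p)|_U=\alpha|_U\cdot b|_U$. By induction
$p_U=\alpha\circ(q_{T,U})_{T\in\pi}$, where $q_{T,U}\in\scP(T\cap U)$ satisfies
$\xi^i(q_{T,U})=b|_{T\cap U}$, and $q_{T,U}=0$ if $T\cap U=\emptyset$. By (\ref{inter}), the elements
$q_T=\gamma\circ(q_{T,U})_{U\in\rho}$ are as required.

\textit{Case 2: $j=i$.} Apply the induction hypothesis to the prime factorization of each $\xi^i(p_U)$
and compose with $\gamma$. This gives $p=\alpha'\circ(q'_V)_{V\in\pi'}$ with $\alpha'\in\scA_i(\pi')$
and all $\xi^i(q'_V)$ prime. Define $b'$ by $b'|_V=\xi^i(q'_V)$. Then $(\pi',\alpha',b')$ is the prime
factorization of $\xi^i(p)$. Lemma \ref{terminal} provides a morphism
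$(\beta_T):(\pi,\alpha,b)\to(\pi',\alpha',b')$, and the elements $q_T=\beta_T\circ(q'_V)_{V\in\pi'|_T}$
are as required.
\end{proof}

\begin{prop}\label{word}
(1) If $|S|\ge2$, every $p\in\scP(S)$ has the form $\alpha\circ(p_T)_{T\in\pi}$ with $\pi$ nontrivial
and $\alpha\in\scA_i(\pi)$ for some $i$.\\
(2) The map $\xi:\scP(S)\to M^S$ is injective, and bijective if $|S|=1$.
\end{prop}
\begin{proof}
(1) Write $p$ as in (\ref{root}). If $\rho$ is nontrivial, we are done. Otherwise $\gamma$ is unary, and by
induction on the number of vertices $p=\gamma\circ\alpha\circ(p_T)_{T\in\pi}$ with $\pi$ nontrivial and
$\alpha\in\scA_i(\pi)$. If $j=i$, absorb $\gamma$ into $\alpha$. If $j\ne i$, then
$p=\alpha\circ(\gamma\circ p_T)_{T\in\pi}$ by (\ref{inter}).

(2) The monoid $\scP(1)$ is generated by the images of the $M_i$, which commute with one another.
So multiplication $M\to\scP(1)$ is surjective, and $\xi$ is a left inverse of it. This settles the case $|S|=1$.

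Let $|S|\ge2$ and $\xi(p)=\xi(q)$. Write $p$ as in (1). This expression determines a factorization of
$\xi^i(p)=\xi^i(q)$. By Lemma \ref{lifting}, $q=\alpha\circ(q_T)_{T\in\pi}$ with $\xi(q_T)=\xi(p_T)$.
By induction on $|S|$ we have $q_T=p_T$ for all $T$, so $q=p$.
\end{proof}

\section{The category of grids}\label{sec7}

Now let $\scA_1,\dots,\scA_r$ be simplicial operads with unique factorization, and again put
$M=\prod_iM_i$. We write $a\in M^S$ as $(a^1,\dots,a^r)$ with $a^i\in M_i^S$. For $\alpha\in\scA_i(\pi)$, let
$\alpha\cdot a\in M^S$ be obtained by replacing $a^i$ by $\alpha\cdot a^i$.

\begin{defi}
A \textit{system} over $\scA_1,\dots,\scA_r$ consists of simplicial subsets $Q(S)\subset M^S$, one for
each nonempty finite set $S$, with the following properties.
\begin{enumerate}
\item[(Q1)] $Q(S)=M^S$ if $|S|=1$.
\item[(Q2)] For each partition $\pi$ of $S$, $\alpha\in\scA_i(\pi)$ and $b\in M^S$, we have
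$\alpha\cdot b\in Q(S)$ iff $b|_T\in Q(T)$ for all $T\in\pi$.
\item[(Q3)] If $|S|\ge2$, the inclusion $DQ(S)\subset Q(S)$ is a weak equivalence. Here $DQ(S)$ is the
simplicial subset of those $a\in Q(S)$ for which some $a^i$ has a factorization with a nontrivial partition.
\end{enumerate}
\end{defi}

\begin{lem}\label{tensorsystem}
The map $\xi$ identifies the simplicial sets $(\bigotimes_i\scA_i)(S)$ with a system over
$\scA_1,\dots,\scA_r$.
\end{lem}
\begin{proof}
Let $Q$ be the image of $\xi$. Proposition \ref{word} shows that $\xi$ is injective, that (Q1) holds, and
that $DQ(S)=Q(S)$ for $|S|\ge2$. In (Q2), ``if'' holds because $\xi$ is an operad map, and ``only if'' is
Lemma \ref{lifting}.
\end{proof}

\begin{lem}\label{cubesystem}
$Q(S)=\Sing\scC'_k(S)$ is a system over $\Sing\scC'_{k_1},\dots,\Sing\scC'_{k_r}$.
\end{lem}
\begin{proof}
(Q1) was noted in Example \ref{cubes}. Two cubes of $\alpha\cdot b$ indexed in different blocks of $\pi$
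are always disjoint. Two cubes indexed in the same block are disjoint iff the corresponding cubes of $b$
are. This proves (Q2).

Let $|S|\ge2$. For a nontrivial partition $\pi$ let $V_{i,\pi}\subset\scC'_k(S)$ be the open set of
configurations $c$ such that $\pi$ separates $c^i$. Let $V$ be the union of all these sets. By the proof of
Lemma \ref{cubeUF}, $DQ(S)=\bigcup_{i,\pi}\Sing V_{i,\pi}$. By (F3) it remains to show that
$V\subset\scC'_k(S)$ is a weak homotopy equivalence.

For $0<t\le1$ let $c(t)$ be obtained from $c$ by scaling each cube about its center by the factor $t$.
This deformation preserves $V$. The centers of the cubes of $c$ are distinct, so for some $i$ the centers of
the cubes $c^i_s$ are not all equal. Group the elements of $S$ according to these centers. The resulting
partition is nontrivial, and it separates $c(t)^i$ for small $t$. Thus the open sets $\{c\mid c(t)\in V\}$,
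which grow as $t$ decreases, cover $\scC'_k(S)$. By compactness every map
$(D^n,\partial D^n)\to(\scC'_k(S),V)$, $n\ge0$, is homotopic as a map of pairs to a map into $V$.
This proves (Q3).
\end{proof}

\begin{prop}\label{compare}
Let $f_i:\scA_i\to\scA'_i$ be weak equivalences of simplicial operads with unique factorization.
Let $Q$ be a system over the $\scA_i$ and $Q'$ a system over the $\scA'_i$. If the induced maps
$M^S\to(M')^S$ carry $Q(S)$ into $Q'(S)$, then all the maps $Q(S)\to Q'(S)$ are weak equivalences.
\end{prop}
\begin{proof}
We use induction on $|S|$. The case $|S|=1$ holds by (Q1), so let $|S|\ge2$.

A \textit{grid} for a simplex $a\in DQ(S)$ is an object of $\prod_i\Fac(a^i)$ in which at least one of the
$r$ partitions is nontrivial. Let $\Gamma(a)$ be the full subcategory of grids. It is nonempty by the
definition of $DQ(S)$. Since morphisms refine partitions, it contains the terminal object of the product
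given by Lemma \ref{terminal}. So its nerve is contractible.

In each degree put $\Gamma=\coprod_{a\in DQ(S)}\Gamma(a)$. Operad maps preserve factorizations and their
morphisms. Hence $\Gamma$ is a simplicial object in categories, and the $f_i$ map it to the corresponding
object $\Gamma'$ for $Q'$. Taking nerves, we obtain a commutative diagram
$$
\begin{array}{ccccc}
\diag N\Gamma&\longrightarrow&DQ(S)&\subset&Q(S)\\
\downarrow&&\downarrow&&\downarrow\\
\diag N\Gamma'&\longrightarrow&DQ'(S)&\subset&Q'(S).
\end{array}
$$
Its horizontal maps are weak equivalences by (F2) and (Q3). By (F2) in the other variable, it suffices to
prove that $N_n\Gamma\to N_n\Gamma'$ is a weak equivalence for each $n$.

A string of $n$ composable morphisms in $\Gamma$ is specified by the following data:
\begin{enumerate}
\item[(a)] for each $i$, partitions $\pi^i_0,\dots,\pi^i_n$ of $S$, each refining its predecessor, where
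not all $\pi^i_0$ are trivial;
\item[(b)] for each $i$, the operation in $\scA_i(\pi^i_0)$ of the first object, and the operations in
$\scA_i(\pi^i_m|_T)$, for $1\le m\le n$ and $T\in\pi^i_{m-1}$, which constitute the morphisms;
\item[(c)] the tuple $b=(b^1,\dots,b^r)\in M^S$ of the last object.
\end{enumerate}
Let $\alpha^i\in\scA_i(\pi^i_n)$ be the composite of the operations in (b). The only condition on these
data is that $\alpha^1\cdot(\alpha^2\cdot(\cdots(\alpha^r\cdot b)))$ lie in $Q(S)$. Apply (Q2) $r$ times,
using (\ref{restr}) at each step. The condition becomes $b|_U\in Q(U)$ for every block $U$ of the coarsest
common refinement $\rho$ of $\pi^1_n,\dots,\pi^r_n$. So there is a natural isomorphism of simplicial sets
$$
N_n\Gamma\ \cong\ \coprod_{\text{(a)}}\
\prod_{i=1}^r\Bigl(\scA_i(\pi^i_0)\times\prod_{m=1}^n\ \prod_{T\in\pi^i_{m-1}}\scA_i(\pi^i_m|_T)\Bigr)
\times\prod_{U\in\rho}Q(U),
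$$
and likewise for $\Gamma'$, with the same index set. The partition $\rho$ is nontrivial, so $|U|<|S|$ for
all its blocks. By the assumption on the $f_i$ and the induction hypothesis, the map
$N_n\Gamma\to N_n\Gamma'$ is a weak equivalence on every factor of every summand.
\end{proof}

\begin{proof}\textbf{of Theorem \ref{simp}.}
The operads $\scA_i=\scF_i$ and $\scA'_i=\Sing\scC'_{k_i}$ have unique factorization by Lemmas \ref{freeUF}
and \ref{cubeUF}. The two composites
$$\textstyle\bigotimes_i\scF_i\longrightarrow\Sing\scC'_k\subset RM'\qquad\text{and}\qquad
\bigotimes_i\scF_i\xrightarrow{\ \xi\ }RM\longrightarrow RM'$$
agree on each $\scF_i$, so they are equal. Hence Proposition \ref{compare} applies to the systems of Lemmas
\ref{tensorsystem} and \ref{cubesystem}. In arity $0$ both operads are a point.
\end{proof}

The Additivity Theorem \ref{main} is now proved.

\begin{rema}
Lemma \ref{tensorsystem} and Proposition \ref{compare} also show that the tensor product preserves all
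weak equivalences between simplicial operads with unique factorization. This is consistent with
$\Ass\otimes\Ass\cong\Com$. In $\Ass$ the two binary operations give two factorizations of $(1,1)$ into
singletons, and $\Fac(1,1)$ has no terminal object.
\end{rema}

\section{Appendix: Non-reduced operads}\label{sec8}

We now allow arbitrary spaces of nullary operations, also in the chains of Definition \ref{env}.
Lemmas \ref{lift}, \ref{whitehead} and \ref{res} hold among all operads with the same proofs, where
free operads are now generated by sequences $(X_n)_{n\ge0}$. Let $\scK(\scB)\to\Sing\scB$ be the resulting
resolution. Let $L$ be left adjoint to the inclusion of the reduced simplicial operads. It acts degreewise,
and it takes the free operad on $(X_n)_{n\ge0}$ to the free reduced operad on $(X_n)_{n\ge1}$.

The following lemma is a variant of a theorem of Fresse, Turchin and Willwacher \cite{FTW}. We prove it by
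the method of Section \ref{sec7}.

\begin{lem}\label{reduce}
Let $\scK$ be degreewise free in the non-reduced sense, with $\scK(0)$ weakly contractible. Then
$\scK\to L\scK$ is a surjective weak equivalence.
\end{lem}
\begin{proof}
Fix $S\ne\emptyset$ and write $\underline m=\{1,\dots,m\}$. For a $\scK$-algebra $Z$ define a category $E(Z)$
in each degree. Its objects are the triples $(m,\varphi,z)$ with $m\ge0$,
$\varphi\in\scK(S\amalg\underline m)$ and $z\in Z^m$. A morphism $(m,\varphi,z)\to(m',\varphi',z')$ consists
of a decomposition $\underline{m'}=J_1\amalg\dots\amalg J_m$, with empty parts allowed, and operations
$\psi_j\in\scK(J_j)$. We require that $z_j=\psi_j(z'|_{J_j})$, and that $\varphi'$ arise from $\varphi$ by
substituting $\psi_j$ into input $j$ for all $j$.

Operations of $\scK$ are planar trees. Call $\varphi$ \textit{minimal} if every vertex lies on a path from an
input in $S$ to the root, and the other inputs are numbered from left to right. Every tree arises in exactly
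one way by substitution into a minimal one. So each component of $E(Z)$ contains exactly one object with
minimal $\varphi$, and this object is initial in it.

Substituting $z$, respectively $(0,\dots,0)$, into $\varphi$ defines compatible maps
$$\diag NE(\scK(0))\to\scK(S),\qquad \diag NE(\ast)\to L\scK(S).$$
In each degree the objects with minimal $\varphi$ correspond bijectively to the elements of the target.
So both maps are weak equivalences by (F1) and (F2), and $\scK(S)\to L\scK(S)$ is surjective.
A string of morphisms in $E(Z)$ is specified freely by its first tree, the operations $\psi_j$ and its last
tuple $z$. Hence $N_nE(Z)$ is a disjoint union of finite products of simplicial sets $\scK(J)$ and copies of
$Z$. By (F2), the weak equivalence $\scK(0)\to\ast$ induces a weak equivalence of the two diagonals.
\end{proof}

\begin{prop}
Theorem \ref{main} remains true if the chains defining $E_{k_i}$ operads may contain non-reduced operads, and
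each $\scB_i$ is either a cofibrant reduced operad or cofibrant among all operads.
\end{prop}
\begin{proof}
Suppose that $\scB_i$ is a cofibrant reduced operad. Apply $|L\scK(-)|$ to a chain joining it to
$\scC_{k_i}$. By Lemma \ref{reduce} and the equivariant Whitehead theorem, this gives a chain of weak
equivalences of reduced operads with free actions. Its ends map to $\scB_i$ and $\scC_{k_i}$ by weak
equivalences. So $\scB_i$ is $E_{k_i}$ in the sense of Section \ref{sec2}, and we choose $g_i$, $\scF_i$ and
$s_i$ as in Section \ref{sec4}.

Suppose that $\scB_i$ is cofibrant among all operads. Lemma \ref{lift} gives a weak equivalence
$g_i:\scB_i\to\scC'_{k_i}$ and a homotopy section of $|\scK(\scB_i)|\to\scB_i$. Put $\scF_i=L\scK(\scB_i)$,
and let $s_i$ be this section followed by $|\scK(\scB_i)|\to|\scF_i|$. By Lemma \ref{reduce}, $g_i$ induces a
weak equivalence $\scF_i\to\Sing\scC'_{k_i}$.

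Since $r\ge2$, interchange identifies all nullary operations of all the factors with one another, so
$\scB=\bigotimes_i\scB_i$ is reduced. In the second case the map $\scK(\scB_i)\to\Sing\scB$ therefore factors
through its quotient $\scF_i$. The resulting maps $\scF_i\to\Sing\scB$ interchange. So $s$, $\varepsilon$ and
$g$ are defined as before, and the argument of Section \ref{sec4} applies unchanged.
\end{proof}

\end{document}
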